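# Optimal pairing time and geometric convergence for bargaining dynamics in exchange networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayati, Borgs, Chayes, Kanoria and Montanari proved that their natural bargaining dynamics reaches an $\varepsilon$-Nash bargaining solution in $O(n^4/g^2+1/\varepsilon^2)$ rounds. Here $n$ is the number of agents and $g$ is the gap of the matching linear program. We show that the correct pairing emerges in $O(n^2/g)$ rounds, and that this is optimal. We also show that the state is within $\varepsilon$ of an exact Nash bargaining solution after $O(n^2/g+n^3+n^2\log(1/\varepsilon))$ rounds, even when that solution is not unique. The first and last terms of this bound are optimal.

## 1. Model and results

### The dynamics

Let $G=(V,E)$ be a graph with $n$ vertices (agents), at least one edge, and weights $w_{ij}\in(0,1]$. Fix a damping factor $\kappa\in(0,1)$. Constants $C,c>0$ and implied constants depend only on $\kappa$. All norms are sup norms unless marked.

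The state consists of messages $\alpha_{i\setminus j}$, two per edge, with arbitrary initial values in $[0,1]$. The *natural dynamics* of [1] is

$$
m^t_{i\to j}=(w_{ij}-\alpha^t_{i\setminus j})_+-\tfrac12(w_{ij}-\alpha^t_{i\setminus j}-\alpha^t_{j\setminus i})_+,
\qquad
\alpha^{t+1}_{i\setminus j}=(1-\kappa)\alpha^t_{i\setminus j}+\kappa\max_{k\in\partial i\setminus j}m^t_{k\to i}.
$$

The $m^t_{i\to j}$ are *offers*, and $\gamma_i^t=\max_k m^t_{k\to i}$ is the earning of $i$. A maximum over no offers is $0$.

Given a matching $M$, write $i'$ for the partner of $i$.

- An *allocation* is a vector $\gamma$ that vanishes on unmatched agents and has $\gamma_i+\gamma_{i'}=w_{ii'}$.
- It is *stable* if $\gamma\ge0$ and $\gamma_i+\gamma_k\ge w_{ik}$ on every edge.
- It is an *$\varepsilon$-Nash bargaining ($\varepsilon$-NB) solution* if it is stable and the surpluses $\gamma_i-\max_{k\ne i'}(w_{ik}-\gamma_k)_+$ of any two partners differ by at most $\varepsilon$. For $\varepsilon=0$ it is an *NB solution*.
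- A state *induces* $M$ if every matched agent's unique best offer is positive and comes from her partner, and unmatched agents receive only zero offers.

As in [1], we assume that the program

$$\max\Big\{w\cdot x:\ x\ge0,\ \sum_{e\ni i}x_e\le1\ \text{ for all } i\Big\}$$

has a unique optimum, which is a matching $M$. Its *gap* $g>0$ is the minimum of $w(M)-w\cdot x$ over feasible half-integral $x\neq 1_M$.

### Previous results

The best general bound I know is that of [1, Theorems 3 and 4 and their corollary]. The state induces $M$ after $O(n^4/g^2)$ rounds, and gives an $\varepsilon$-NB solution after
$$O(n^4/g^2+1/\varepsilon^2)$$
rounds. This bounds the violation of balance, not the distance to an exact solution.

A geometric rate was known under two further assumptions: the NB solution is unique, and its Kleinberg–Tardos decomposition [9] has a gap $\sigma_{\rm KT}>0$. Kanoria et al. [2] then obtain distance $\varepsilon$ in $O(n^7(1/\sigma_{\rm KT}+\log(1+\sigma_{\rm KT}/\varepsilon)))$ rounds. Draief and Vojnović [3] report lowering the exponent $7$ to any number above $4$, still under a gap condition.

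For the different *edge-balancing* dynamics [4], in which the matching is given in advance, sharp rates are known on special graphs [3, 5].

### New results

We use two more parameters.

The *stability margin* $\delta$ is the largest number for which some allocation $\gamma^\circ$ on $M$ satisfies

$$\gamma^\circ_i\ge\delta\quad(i\text{ matched}),\qquad \gamma^\circ_i+\gamma^\circ_k-w_{ik}\ge\delta\quad(ik\in E\setminus M).\tag{1}$$

Lemma 5 shows that $g/(2n)\le\delta\le1/2$.

The number $\nu$ is the maximum number of vertex-disjoint closed $M$-alternating walks. Always $\nu\le n/4$, and $\nu=0$ for forests.

**Theorem 1 (pairing).** There is an integer
$$T_1=O\big(\min\{n/\delta,\ 1/\delta^2\}\big)=O(n^2/g)$$
such that, from every initial state and for all $t\ge T_1$, the state $\alpha^t$ induces $M$ and $\gamma^t$ is a stable allocation on $M$.

**Theorem 2 (geometric convergence).** The dynamics converges to a state $\alpha^\infty$ whose earnings $\gamma^\infty$ form an NB solution. For $0<\varepsilon\le1/2$, we have $\|\gamma^t-\gamma^\infty\|\le\|\alpha^t-\alpha^\infty\|\le\varepsilon$ whenever
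$$t\ge T_1+Cn^2\big(\nu+\log(1/\varepsilon)\big).$$

**Corollary 3.** For $0<\varepsilon\le 1/2$, the allocation $\gamma^t$ is an $\varepsilon$-NB solution for all
$$t\ge C\Big(\min\{n^2/g,\ \delta^{-2}\}+\min\{\varepsilon^{-2},\ n^2(\nu+\log(1/\varepsilon))\}\Big).$$

**Theorem 4 (lower bounds).** Let $n\ge38$.

(a) For all $g,\varepsilon\in(0,1/64]$ there are a bipartite network with $n$ agents, gap $g$ and $\nu=3$, and an initial state, such that

- $M$ is not induced for any $t\le cn^2/g$, and
- $\|\gamma^t-\gamma^\infty\|>\varepsilon$ for all $t\le cn^2(1/g+\log(1/\varepsilon))$.

(b) For all $\delta\in(0,1/64]$ there are a network with $n$ agents and margin $\delta$, and an initial state, such that $M$ is not induced for any $t\le c\min\{n/\delta,1/\delta^2\}$.

So the worst-case pairing time is $\Theta(n^2/g)$, the square root of the previous bound. Corollary 3 also contains the bound $O(\delta^{-2}+\varepsilon^{-2})$, which includes the pairing and is independent of the size of the network.

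Theorem 2 needs neither of the extra assumptions of [2]. When they do hold, $\sigma_{\rm KT}\le\delta$, because $\sigma_{\rm KT}$ is by definition at most the smallest slack of the solution. Theorem 2 then gives $O(n/\sigma_{\rm KT}+n^3+n^2\log(1/\varepsilon))$.

The bound $O(n^2(1/g+\nu+\log(1/\varepsilon)))$ matches Theorem 4 whenever $\nu=O(1/g+\log(1/\varepsilon))$. This covers all networks with $g=O(1/n)$. I do not know whether the term $n^2\nu$ is needed in the remaining range.

### Method

The analysis in [1] bounds the residual by a general theorem on nonexpansive maps. We instead bound the difference of two quantities joined by an alternating walk. Traced backward in time, the length of that walk is a submartingale. The resulting estimate, Lemma 6, drives both upper bounds.

Several ideas come from earlier work: the link between bargaining and random-turn games [5], backtracking in tug-of-war [8], two-point estimates for Lipschitz learning [7], and ordering agents by slack [2, 9]. Lemma 7 is a variant of error bounds used for matrix balancing [6] and Lipschitz learning [7]. We prove it in full.

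## 2. Preliminaries

Checking the two signs of $w_{ik}-\alpha_{k\setminus i}-\alpha_{i\setminus k}$ gives

$$m_{k\to i}=\max\Big\{0,\ \min\big\{w_{ik}-\alpha_{k\setminus i},\ \tfrac12(w_{ik}-\alpha_{k\setminus i}+\alpha_{i\setminus k})\big\}\Big\}.\tag{2}$$

In particular, offers and earnings are 1-Lipschitz in $\alpha$.

For any sequence $f$, define its *target* $\hat f$ by $f(t+1)=(1-\kappa)f(t)+\kappa\hat f(t)$. The target of a maximum of sequences is at most the maximum of their targets.

We use Ishikawa's theorem [10] in the following form. If $S$ is a nonexpansive self-map of a finite-dimensional normed space, then every bounded sequence with $\hat f=Sf$ converges to a fixed point of $S$.

**Lemma 5.** $g/(2n)\le\delta\le1/2$.

*Proof.* The upper bound follows from $\gamma_i^\circ+\gamma^\circ_{i'}\le1$.

For the lower bound, put $\eta=g/n$. Let $\tilde w=w-\eta$ on $M$ and $\tilde w=w+\eta$ off $M$. Every vertex $x$ of the feasible polytope is half-integral [11]. If $x\ne1_M$, then
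$$\tilde w\cdot(1_M-x)\ge g-\eta\|1_M-x\|_1\ge0.$$
So $M$ is optimal for $\tilde w$. By duality there is $y\ge0$, zero on unmatched agents, with $y_i+y_k\ge\tilde w_{ik}$ on all edges and equality on $M$. Adding $\eta/2$ to $y$ at each matched agent gives (1) with margin $\eta/2$. ∎

**Outside options.** Attach to each matched agent a new unmatched leaf by an edge of weight $0$, with both messages initially $0$. Offers on this edge and the message from the leaf are always $0$, so the original dynamics is unchanged. Condition (1) holds on the new edges too. From now on "$ik\notin M$" ranges over all non-matching edges, including the new ones. The number $n$ keeps its meaning.

**The digraph $\mathcal D$.** Its vertices are the matched agents and one more vertex $o$, with $o'=o$. Put $[i]=i$ for matched $i$, and $[i]=o$ otherwise. Each ordered pair $(i,k)$ with $ik\notin M$ gives an arc $e:[i]\to[k]'$. Relative to an allocation $\gamma$, this arc has length
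$$s_e=\gamma_i+\gamma_k-w_{ik}.$$
Every arc $u\to v$ has a *mirror* arc $v'\to u'$ of the same length. Every vertex other than $o$ has an arc to $o$ and an arc from $o$.

## 3. The walk lemma

A *system* is a finite directed multigraph with arc lengths $s_e$, together with the following data:

- a partition of the vertices into *inner* and *terminal* ones, where each inner vertex has an incoming and an outgoing arc;
- a number $d\ge0$;
- real sequences $X_u^+(t),X_u^-(t)$ at every vertex, and $p_u(t),q_u(t)$ at inner vertices.

Put $z_u^\pm=z_u=(p_u+q_u)/2$ at inner vertices, and $z_u^\pm=\pm d$ at terminals. We require the following at all times.

**(H1)** For inner $u$,
$$\hat p_u\le\max_{e:u\to v}(X_v^+-s_e),\qquad \hat q_u\ge\min_{e:v\to u}(X_v^-+s_e).$$

**(H2)** For inner $u$,
$$\hat q_u\le\max\{X_v^++s_e,\ X_u^+\}\ \text{ for every }e:v\to u,$$
$$\hat p_u\ge\min\{X_v^--s_e,\ X_u^-\}\ \text{ for every }e:u\to v.$$

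**(H3)** For every $u$, omitting $p_u$ and $q_u$ at terminals,
$$\hat X_u^+\le\max\{z_u^+,\ p_u,\ X_v^+-s_e\ (e:u\to v)\},$$
$$\hat X_u^-\ge\min\{z_u^-,\ q_u,\ X_v^-+s_e\ (e:v\to u)\}.$$

**(H4)** At terminals, $X_u^+\ge d$ and $X_u^-\le-d$.

In the application, $p_u$ is the least share that $u$ accepts and $q_u$ is the most her partner concedes. The numbers $X_u^\pm$ bracket that share as reported to outsiders.

Consider a directed walk $W$ from $v$ to $u$, possibly with no arcs, of total length $s(W)$. Choose a *head token* $A$ at $u$ and a *tail token* $B$ at $v$ from this table.

| offset | $0$ | $0$ | $+1$ | $-1$ |
|---|---|---|---|---|
| head token | $X_u^+$ | $z_u^+$ | $p_u$ | $q_u$ |
| tail token | $X_v^-$ | $z_v^-$ | $q_v$ | $p_v$ |

The *span* $L$ is the number of arcs of $W$ plus the two offsets. We call $\pi=(W,A,B)$ a *probe* if $L\ge1$, or if $L=0$ and the tokens have types $(X,X)$ or $(z,z)$. Its *value* is
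$$\operatorname{val}_t(\pi)=A(t)-B(t)-s(W).$$

**Lemma 6.** Suppose all $s_e\ge\delta>0$, and every probe has $\operatorname{val}_0+\delta L\le a$, where $a\ge0$. Let $N\ge6$ be an integer such that either

(i) $N$ exceeds the number of vertices, or

(ii) every probe with $L>N$ has $\operatorname{val}_t\le-\delta L/2$ at all times.

Put $\beta=\delta/(4N)$ and $\theta=\kappa(1-\kappa)$. Then, for $t\ge3+24Na/(\theta^3\delta)$, every probe with $L\le N$ satisfies
$$\operatorname{val}_t<2d+\beta(1-L^2).$$

*Proof.* Call a probe *final* if it has type $(z,z)$ and either $L=0$ or both ends are terminal. Its value is constant in time and at most $2d-\delta L$.

**Step 1: moving one token.** Fix $t$. A *move* of the head replaces $(W,A)$ by a possibly random pair $(W_1,A_1)$ with
$$\hat A(t)-s(W)\le\mathbb E[A_1(t)-s(W_1)].$$
Choosing a maximizing term in the hypotheses gives the following moves.

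- By (H3), an $X$ token either becomes $z$, keeping the span, or raises the span by $1$. In the second case it becomes $p$, or it appends an arc and remains $X$.
- By (H1), a $p$ token appends an arc and becomes $X$. The span is unchanged.
- By (H2) applied to the last arc of $W$, a $q$ token becomes $X$ and either deletes that arc or keeps it. The span changes by $0$ or $+1$. This move requires $W$ to have an arc.
- By (H4), a terminal $z$ token becomes $X$. The span is unchanged.
- An inner $z$ token first turns into $p$ or $q$ by a fair coin, which changes the span by $\pm1$. It then moves as that token does.

Tail moves are symmetric, with the roles of $p$ and $q$ exchanged.

**Step 2: moving a probe.** For each probe $\pi$ of span $L$, we construct a random probe $\pi_1$ of span $L_1$ such that
$$\operatorname{val}_{t+1}(\pi)\le\mathbb E\operatorname{val}_t(\pi_1),\qquad \mathbb EL_1\ge L,\qquad L_1\le L+2.\tag{3}$$

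Final probes stay fixed. Otherwise each token moves with probability $\kappa$, which gives (3) however the two moves are coupled. We choose the coupling so that the moves are defined and the result is a probe.

*Case A: type $(X,X)$ with $L=0$.* Both tokens move or neither does. If they move, the result is final or has positive span.

*Case B: type $(X,X)$ with $L\ge1$.* The tokens move independently. The span cannot decrease.

*Case C: neither token is $X$.* Here $L\ge1$. Both tokens move or neither does. If both are inner $z$ tokens, they share one coin and turn into the same letter, so their offsets cancel. In all cases the span after the coins is nonnegative.

Now perform all additions of arcs first. Since the span is nonnegative, the walk then has a separate arc for each token of offset $-1$, so those moves are defined. The result has type $(X,X)$ and is therefore a probe.

*Case D: exactly one token is $X$.* By symmetry, let it be the tail. Here $L\ge1$, so $W$ has an arc if the head is $z$ or $q$. The tokens decide independently whether to move.

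If only the head moves, the result has type $(X,X)$. Otherwise the span can decrease only if both move, the head is an inner $z$, and the tail becomes $z$. In that event we modify the new tail token.

- If it is terminal, replace it by $X^-$. This does not decrease the value, by (H4), and the result has type $(X,X)$.
- If it is inner, replace it by the letter $p$ or $q$ shown by the head's coin. This preserves the expected value and the expected span. The offsets from the coin cancel, so the resulting span is at least $L$.

This proves (3).

**Step 3: progress.** Apply the construction three times, from time $t+3$ back to time $t$. We claim that, with probability at least $c_0=\theta^3/2$, either the span changes at some step or the last probe is final.

A non-final probe not of type $(X,X)$ acquires that type in one step with probability at least $\theta$. So it suffices to show that a probe of type $(X,X)$ succeeds within two steps with probability at least $\theta^2/2$.

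If $L=0$ or both ends are terminal, both tokens move with probability at least $\kappa^2$. The span then rises or the probe becomes final.

Otherwise $L\ge1$ and some end is inner, say the head. With probability $\theta$ it moves alone, and it either raises the span or becomes an inner $z$. In the second case, with probability $\theta/2$ it next moves alone with its coin showing $p$, which raises the span. The claim follows.

**Step 4: a potential.** Let
$$F_t=\max\Big\{0,\ \max_{\pi:\,L\le N}\big(\operatorname{val}_t(\pi)+\beta L^2-2d\big)\Big\}.$$
The inequality $\operatorname{val}_t+\beta L^2-2d\le F_t$ also holds for $N<L\le2N$. Under (ii), this is because $\beta L^2\le\delta L/2$. Under (i), the walk has at least $N-1$ arcs, so it contains a cycle of $r<N$ arcs. Deleting the cycle leaves a probe, raises the value by at least $\delta r$, and lowers $\beta L^2$ by at most $2\beta Lr\le\delta r$. Repeat until $L\le N$.

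For final probes with $L\le2N$, we have the stronger bound $\operatorname{val}_t+\beta L^2-2d\le0$.

Spans are nonnegative integers, so (3) gives
$$\mathbb E L_1^2-L^2\ge\mathbb E(L_1-L)^2\ge\Pr(L_1\ne L).$$
In particular $F_{t+1}\le F_t$. Three steps from a probe with $L\le N$ keep the span at most $N+6\le2N$. Hence
$$\operatorname{val}_{t+3}(\pi)+\beta L^2-2d\le F_t\Pr(\text{last probe not final})-\beta\Pr(\text{span changes}).$$
By Step 3,
$$F_{t+3}\le F_t-c_0\min\{F_t,\beta\}.$$
Since $F_0\le a$, we get $F_t<\beta$ for all $t\ge3+3a/(c_0\beta)$. This is the assertion. ∎

## 4. Proof of Theorem 1

Give $\mathcal D$ the lengths determined by $\gamma^\circ$ in (1), so that all $s_e\ge\delta$. Let $o$ be the only terminal, and let $d=0$. Put $y_{ik}=\alpha_{i\setminus k}-\gamma_i^\circ$, and define

$$p_u=y_{uu'},\qquad q_u=-y_{u'u},$$
$$X_u^+=\max\big(\{y_{ik}:ik\notin M,\ [i]=u\}\cup\{-y_{ik}:ik\notin M,\ [i]=u'\}\big),\qquad X_u^-=-X_{u'}^+.$$

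Write $\Omega_u=\max_{e:u\to v}(X_v^+-s_e)$.

**These data form a system.** By mirror symmetry, it suffices to check the first inequality in each hypothesis. The added leaves give $X_o^+\ge0$, which is (H4).

If $e$ is the arc of the pair $(i,k)$, then
$$w_{ik}-\alpha_{k\setminus i}-\gamma_i^\circ=-y_{ki}-s_e\le\Omega_{[i]}.$$
For matched $i$, taking $k$ to be its leaf gives $-\gamma_i^\circ\le\Omega_i$. So by (2), for $ik\notin M$,

$$m_{k\to i}\le\gamma_i^\circ+\Omega_i\quad(i\text{ matched}),\qquad m_{k\to i}\le\max\{0,\Omega_o\}\quad(i\text{ unmatched}).\tag{4}$$

The first bound gives (H1). On a matching edge, (2) gives

$$\min\{q_u,z_u\}\le m_{u'\to u}-\gamma_u^\circ\le\max\{z_u,\Omega_u\}.\tag{5}$$

By (4) and (5), the targets on non-matching edges satisfy
$$\hat y_{uk}\le\max\{z_u,\Omega_u\},\qquad -\hat y_{u'k}\le-\min\{q_{u'},z_{u'}\}=\max\{p_u,z_u\}.$$
For unmatched $i$ we have $0\le\hat y_{ik}\le\max\{0,\Omega_o\}$. Together these give (H3).

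Finally, let $e:v\to u$ be the arc of $(i,k)$ with $u$ inner, so that $k=u'$. By (2),
$$\hat q_u\le\gamma_k^\circ-m_{i\to k}\le\max\big\{y_{ik}+s_e,\ \tfrac12(y_{ik}+s_e-y_{ki})\big\}.$$
Since $y_{ik}\le X_v^+$ and $-y_{ki}\le X_u^+$, this gives (H2).

**Applying the lemma.** All tokens lie in $[-1,1]$, and a probe has at least $L-2$ arcs. So $\operatorname{val}_t+\delta L\le2+2\delta\le3$ at all times. Thus Lemma 6 applies with $a=3$ and
$$N=\min\{n+4,\lceil6/\delta\rceil\}.$$
From some time $T_1=O(N/\delta)$ on, every probe of span $1$ or $2$ has negative value. We use four kinds of such probes.

1. The probe $(p_u,q_u)$ with no arcs gives $\alpha_{u\setminus u'}+\alpha_{u'\setminus u}<w_{uu'}$. Hence $m_{u'\to u}=\gamma_u^\circ+z_u$.
2. One-arc probes with head $X$ and tail $z$ give $\Omega_u<z_u$ for inner $u$, and $\Omega_o<0$. By (4), the partner's offer strictly exceeds every other offer, including the leaf's zero offer. Unmatched agents receive only zero offers. So $\alpha^t$ induces $M$. Also $\gamma_u^t=\gamma_u^\circ+z_u$, which is an allocation because $z_{u'}=-z_u$.
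3. One-arc probes of type $(z,z)$ give $\gamma_i^t+\gamma_k^t>w_{ik}$ for $ik\notin M$. So $\gamma^t$ is stable.
4. One-arc probes of type $(X,X)$ give $\alpha_{i\setminus k}+\alpha_{k\setminus i}>w_{ik}$ for $ik\notin M$. Hence $m_{k\to i}=(w_{ik}-\alpha_{k\setminus i})_+$.

Items 2 and 3, with Lemma 5, prove Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 Reduction to flat states

By items 1, 2 and 4, we have $\hat\alpha=S\alpha$ for $t\ge T_1$, where

$$(S\alpha)_{i\setminus i'}=\max_{k\ne i'}(w_{ik}-\alpha_{k\setminus i}),\qquad (S\alpha)_{i\setminus k}=\Gamma_i(\alpha)\quad(ik\notin M).\tag{6}$$

Here $\Gamma_i(\alpha)=\frac12(w_{ii'}+\alpha_{i\setminus i'}-\alpha_{i'\setminus i})$ for matched $i$, and $\Gamma_i=0$ otherwise. The leaf supplies the term $0$ in the maximum. Also $\gamma^t=\Gamma(\alpha^t)$.

The map $S$ is nonexpansive on all real message vectors, so $\alpha^t$ converges to a fixed point $\alpha^\infty$. The allocation $\gamma^\infty$ is stable, as a limit of stable allocations. By (6), $\alpha^\infty_{i\setminus i'}=\max_{k\neq i'}(w_{ik}-\gamma^\infty_k)_+$. The identity $\Gamma_i-\alpha_{i\setminus i'}=\Gamma_{i'}-\alpha_{i'\setminus i}$ then shows that $\gamma^\infty$ is an NB solution.

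Call a state *flat* if there is an allocation $b$ with $\alpha_{i\setminus k}=b_i$ for all $ik\notin M$. The damped iteration of $S$ preserves flatness.

Define allocations $b^t$ by $b^{T_1}=\gamma^{T_1}$ and $\hat b=\gamma$. Then $|\alpha^t_{i\setminus k}-b_i^t|\le(1-\kappa)^{t-T_1}$ for $ik\notin M$. So at some time $T_1+O(\log(1/\varepsilon))$, the state is within $\varepsilon/4$ of a flat state.

Run the damped iteration of $S$ from that flat state. It stays within $\varepsilon/4$ of the true trajectory forever. It is therefore bounded, and it converges to a limit within $\varepsilon/4$ of $\alpha^\infty$. It suffices to show that this flat trajectory is within $\varepsilon/2$ of its own limit after $O(n^2(\nu+\log(1/\varepsilon)))$ rounds.

Restart the clock, and let $\alpha$ and $b$ now refer to the flat trajectory. Let $b^*=\lim b^t$, and give $\mathcal D$ the lengths determined by $b^*$. Put
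$$x_u=b_u-b_u^*,\qquad p_u=\alpha_{u\setminus u'}-b_u^*,\qquad q_u=-p_{u'},\qquad z_u=\tfrac12(p_u+q_u),$$
with $x_o=z_o=0$. All these quantities have absolute value at most $2$. We have $x_{u'}=-x_u$ and $z_{u'}=-z_u$. For $u\ne o$, equation (6) becomes

$$\hat x_u=z_u,\qquad \hat p_u=\max_{e:u\to v}(x_v-s_e),\qquad \hat q_u=\min_{e:v\to u}(x_v+s_e).\tag{7}$$

Thus $\hat z=Rx$, where
$$(Rx)_u=\tfrac12\Big(\max_{e:u\to v}(x_v-s_e)+\min_{e:v\to u}(x_v+s_e)\Big).$$
The map $R$ is monotone and commutes with adding a constant.

In the limit $x=z=0$. So at each $u\ne o$, the shortest incoming arc and the shortest outgoing arc have the same length. Call it the *level* $\sigma_u$. We have $\sigma_{u'}=\sigma_u$ and $|\sigma_u|\le2$.

A cycle avoiding $o$ is *tight of level $\lambda$* if all its arcs have length $\lambda$ and all its vertices have level $\lambda$. Let $\lambda_1<\dots<\lambda_r$ be the levels of tight cycles, and put $\lambda_{r+1}=\infty$. A tight cycle gives a closed alternating walk in $G$ whose agents all have that level. Hence $r\le\nu$.

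For $0\le j\le r$, let
$$Z_j=\{o\}\cup\{\text{vertices on tight cycles of levels }\lambda_1,\dots,\lambda_j\},\qquad B_j=\{o\}\cup\{u:\sigma_u<\lambda_{j+1}\}.$$
Both sets are invariant under $u\mapsto u'$, and $B_r$ contains every vertex. We will show that convergence on $Z_j$ forces convergence on $B_j$, which in turn forces convergence on $Z_{j+1}$.

### 5.2 A static estimate

Fix $j$ and $\rho\ge0$. A *$\rho$-subsolution* is a vector $y$ that vanishes on $Z_j$ and satisfies $y\le Ry+\rho$ elsewhere.

The zero vector is a $\rho$-subsolution. Every vertex other than $o$ has an arc from $o$, so a positive maximum $Y$ of a $\rho$-subsolution satisfies $Y\le\frac12(Y-\min_e s_e+\max_e s_e)+\rho$. Thus the $\rho$-subsolutions are uniformly bounded above.

By monotonicity of $R$, their pointwise supremum $h_\rho$ is a $\rho$-subsolution. So is the vector equal to $Rh_\rho+\rho$ off $Z_j$ and to $0$ on $Z_j$. Therefore
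$$h_\rho=Rh_\rho+\rho\ \text{ off }Z_j,\qquad h_\rho\ge h_0\ge0.$$

**Lemma 7.** (a) $h_\rho\le h_0+2n^2\rho$. (b) $h_0=0$ on $B_j$.

*Proof.* Define the *$y$-slack* of an arc $e:u\to v$ as $s_e+y_u-y_v$. The total slack of a cycle does not depend on $y$. Let $\operatorname{in}_u(y)$ and $\operatorname{out}_u(y)$ be the least incoming and outgoing slacks at $u$. Then
$$(Ry)_u-y_u=\tfrac12\big(\operatorname{in}_u(y)-\operatorname{out}_u(y)\big).$$

*Claim.* Let $f=Rf$ off $Z_j$, and let $y$ be a $\rho$-subsolution. Let $A$ be a nonempty set disjoint from $Z_j$ such that
$$\Delta:=\min_A(y-f)-\max_{A^c}(y-f)>2n\rho.$$
Put $\lambda=\min_{u\in A}\operatorname{in}_u(f)=\min_{u\in A}\operatorname{out}_u(f)$. Then there is a nonempty set $K\subseteq A$ with these properties:

- every $u\in K$ has $\operatorname{in}_u(f)=\operatorname{out}_u(f)=\lambda$, and has an arc of $f$-slack $\lambda$ into $K$;
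- every arc of $f$-slack $\lambda$ that ends in $K$ starts in $K$.

To prove the claim, let $\mu$ be the least $f$-slack of an arc entering $A$ from outside. Such arcs exist because $o\notin A$. We first show that $\lambda<\mu$.

An entering arc that attains $\mu$ has $y$-slack at most $\mu-\Delta$. From its endpoint in $A$, follow outgoing arcs of least $y$-slack until the path leaves $A$ or repeats a vertex. This takes at most $n$ arcs. Since $\operatorname{out}_u(y)\le\operatorname{in}_u(y)+2\rho$ on $A$, each of them has $y$-slack at most $\mu-\Delta+2n\rho<\mu$.

If the path leaves $A$, its last arc has $f$-slack smaller than its $y$-slack. If it closes a cycle, some arc of the cycle has $f$-slack less than $\mu$. Either way, an arc starting in $A$ has $f$-slack less than $\mu$. So $\lambda<\mu$.

Let $A_0=\{u\in A:\operatorname{in}_u(f)=\lambda\}$. An arc of $f$-slack $\lambda$ ending in $A_0$ must start in $A$, because $\lambda<\mu$. By minimality of $\lambda$, it starts in $A_0$. Every vertex of $A_0$ has such an incoming arc, so these arcs contain a cycle. Take $K$ to be the set of vertices from which a cycle of these arcs can be reached along these arcs. This proves the claim.

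(a) Take $f=h_0$ and $y=h_\rho$. Suppose two consecutive distinct values of $y-f$ differ by more than $2n\rho$. Apply the claim to the set $A$ of vertices above that gap.

For small $\eta>0$, the vector $f+\eta1_K$ has $\operatorname{out}\le\lambda\le\operatorname{in}$ on $K$. So it satisfies the $0$-subsolution inequality on $K$, and it does so elsewhere by monotonicity. This contradicts the maximality of $h_0$.

Hence all gaps are at most $2n\rho$. There are at most $n$ gaps, and the least value is $0$. This gives (a).

(b) If $A=\{h_0>0\}$ is nonempty, apply the claim with $f=0$, $y=h_0$ and $\rho=0$. The set $K$ contains a tight cycle of level $\min_A\sigma$. This cycle avoids $Z_j$, so its level is at least $\lambda_{j+1}$. Hence $A\cap B_j=\emptyset$. ∎

### 5.3 Three inequalities

Let $h^{(j)}$ be the vector $h_0$ belonging to $Z_j$. Define the nonincreasing quantities
$$D_j(t)=\sup_{t'\ge t}\max_{u\in Z_j}\max\{|x_u(t')|,|z_u(t')|\},$$
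$$P_j(t)=\sup_{t'\ge t}\max_u\big(\max\{x_u(t'),z_u(t')\}-h_u^{(j)}\big).$$
Both lie in $[0,2]$. By Lemma 7(b) and antisymmetry,

$$|x_u(t')|,\ |z_u(t')|\le P_j(t)\qquad(u\in B_j,\ t'\ge t).\tag{8}$$

For $j<r$, define a system $\mathcal S_j(t)$, running from time $t$ on, as follows. Put $\lambda=\lambda_{j+1}$.

- The terminals are $B_j$, with $d=P_j(t)$ and $X^\pm=\pm d$.
- The arcs are those of $\mathcal D$ with at least one inner end, and their lengths are $s_e-\lambda$. These lengths are nonnegative, since inner vertices have level at least $\lambda$.
- At inner vertices $X^\pm=x$, and the $p$ and $q$ tokens are $p+\lambda$ and $q-\lambda$.

Hypotheses (H1)–(H4) follow from (7) and (8).

Let $E_j(t)$ be the supremum of the values of all probes of $\mathcal S_j(t)$ at all times $t'\ge t$. Then $0\le E_j(t)\le8$. Lowering $d$ cannot raise the value of any probe, so $E_j$ is nonincreasing.

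**Lemma 8.** There is an integer $\tau=O(n^2)$ such that, for all $t$,

$$P_j(t+\tau)\le\tfrac12P_j(t)+D_j(t)\qquad(j\le r),\tag{9}$$
$$E_j(t+\tau)\le\tfrac12E_j(t)+2P_j(t)\qquad(j<r),\tag{10}$$
$$D_{j+1}(t)\le\max\{D_j(t),E_j(t)\}\qquad(j<r).\tag{11}$$

*Proof of (9).* Write $P=P_j(t)$ and $D=D_j(t)$. We may assume $P>0$. Put $\rho=P/(6n^2)$ and $a_i=(P-i\kappa\rho/2)_+$. We show by induction that, at time $t+i$,
$$x\le h_\rho+D+a_i+\rho/2,\qquad z\le h_\rho+D+a_i.$$
This holds for $i=0$, and it always holds on $Z_j$. Off $Z_j$, the induction hypothesis gives
$$\hat x=z\le h_\rho+D+a_i,\qquad \hat z=Rx\le h_\rho+D+a_i-\rho/2.$$
Each target is at least $\rho/2$ below the current bound. So both bounds may be lowered by $\kappa\rho/2$, which completes the induction.

For $i\ge12n^2/\kappa$ we have $a_i=0$. Lemma 7(a) then gives
$$x,z\le h_0+D+(2n^2+\tfrac12)\rho\le h_0+D+P/2.$$

*Proof of (10).* Write $E=E_j(t)$. We may assume $E>0$. Put $N=n+4$ and $\eta=E/(4N)$.

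In $\mathcal S_j(t)$, add $\eta$ to every arc length and every $q$ token, and subtract $\eta$ from every $p$ token. By (7) and (8), the result is again a system. The value of each probe decreases by exactly $\eta L$.

Apply Lemma 6 under condition (i), with $\eta$ in place of $\delta$ and $a=E$. After $O(NE/\eta)=O(n^2)$ rounds, every probe with $L\le N$ has original value at most
$$2d+\frac{\eta}{4N}+\eta N\le2d+E/2.$$
The same bound follows for longer probes by deleting cycles, which have nonnegative length. Passing from $\mathcal S_j(t)$ to $\mathcal S_j(t+\tau)$ only lowers $d$. This proves (10).

*Proof of (11).* Let $v$ lie on a tight cycle of level $\lambda=\lambda_{j+1}$. This cycle has length $0$ in $\mathcal S_j(t)$. Let $\operatorname{dist}(u)$ be the distance from $v$ to $u$ in that system. For $t'\ge t$, put
$$H(t')=\max_{u\text{ reachable from }v}\big(\max\{X_u^+(t'),z_u^+(t')\}-\operatorname{dist}(u)\big).$$

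We claim that $H$ is nonincreasing. The terms at terminals are constant. Let $u$ be inner and reachable. Then:

- $\hat x_u=z_u\le H+\operatorname{dist}(u)$.
- $\hat p_u+\lambda\le H+\operatorname{dist}(u)$, by (7) and the triangle inequality.
- $\hat q_u-\lambda\le H+\operatorname{dist}(u)$, by (7) applied to the last arc of a shortest walk from $v$ to $u$. For $u=v$, take this walk to be the tight cycle.

Averaging the last two bounds gives $\hat z_u\le H+\operatorname{dist}(u)$. So $H$ is nonincreasing. Since $H(t')\ge x_v(t')\to0$, we conclude that $H\ge0$ throughout.

Thus at each time $t'\ge t$, some head token $A$ of type $X$ or $z$ at some vertex $u$ has $A-\operatorname{dist}(u)\ge0$. Form a walk that goes once around the tight cycle and then follows a shortest walk to $u$. With head $A$ and tail $x_v$ or $z_v$, this is a probe. Its value is at most $E_j(t)$, so
$$x_v(t'),\ z_v(t')\ge-E_j(t).$$
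The same argument at $v'$ gives the corresponding upper bounds. This proves (11). ∎

### 5.4 Conclusion

We use an elementary fact. If $f(i+1)\le\frac12f(i)+K(3/4)^i$ for all $i$ and $f(0)\le4K$, then $f(i)\le4K(3/4)^i$.

Suppose $D_j(i\tau)\le K_j(3/4)^i$ for all $i$, where $K_j\ge2$. Then (9) and (10) give in turn
$$P_j(i\tau)\le4K_j(3/4)^i,\qquad E_j(i\tau)\le32K_j(3/4)^i.$$
By (11), we may take $K_{j+1}=32K_j$. Since $D_0=0$, we may start with $K_0=2$. Therefore
$$P_r(i\tau)\le8\cdot32^r(3/4)^i.$$

By (8), $\|x\|\le\varepsilon/4$ after $O(n^2(r+\log(1/\varepsilon)))$ rounds. From then on, (7) shows that $\hat p$ is within $\varepsilon/4$ of $\lim p$. After another $O(\log(1/\varepsilon))$ rounds, $p$ is within $\varepsilon/2$ of its limit. Since $r\le\nu$, this proves Theorem 2. ∎

**Proof of Corollary 3.** A stable allocation within $\varepsilon/4$ of an NB solution is an $\varepsilon$-NB solution. So Theorems 1 and 2 give the logarithmic bound.

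For the other bound, [1, Theorem 3] states that $\|\hat\alpha^t-\alpha^t\|\le\eta_t:=(\pi\kappa(1-\kappa)t)^{-1/2}$ on the original edges. For $t\ge T_1$, equation (6) then gives $|\alpha^t_{k\setminus i}-\gamma_k^t|\le\eta_t$ on the original non-matching edges. So $\alpha^t_{i\setminus i'}$ is within $2\eta_t$ of $\max_{k\ne i'}(w_{ik}-\gamma_k^t)_+$. Partners have equal values of $\gamma_i^t-\alpha^t_{i\setminus i'}$, so $\gamma^t$ is a $4\eta_t$-NB solution. ∎

## 6. Proof of Theorem 4

We compute gaps from the following identity, valid for any allocation $\gamma$ on $M$:

$$w(M)-w\cdot x=\sum_{ik\notin M}(\gamma_i+\gamma_k-w_{ik})x_{ik}+\sum_i\gamma_i\Big(1-\sum_{e\ni i}x_e\Big).\tag{12}$$

### Slow pairing

Let $\ell\ge2$ and $0<g\le1/64$. Put
$$\rho=\frac{2g}{2\ell^2+3\ell},\qquad s_j=(4(\ell-j)+1)\rho\quad(0\le j<\ell),$$
so that $\sum_js_j=2g$. Read indices modulo $\ell$.

Take two copies of the $2\ell$-cycle with weights $w(u_jv_j)=1$ and $w(u_jv_{j+1})=1-s_j$. Join a new agent $b$ to both copies of $u_0$ with weight $3/4$, and to a new agent $b'$ with weight $1/4$. This network is bipartite and has $4\ell+2$ agents. Let $M$ consist of $bb'$ and all the edges $u_jv_j$.

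*The gap is $g$.* Use (12) with $\gamma_{u_j}=3/4$, $\gamma_{v_j}=1/4$ and $\gamma_b=\gamma_{b'}=1/8$. A half-integral $x$ that uses an edge $u_0b$ or leaves an agent unsaturated loses at least $1/16$. Any other $x$ is constant on the non-matching edges of each cycle. So the least loss of a half-integral $x\ne1_M$ is $\frac12\sum_js_j=g$.

*The margin is $2g/\ell$.* The slacks around a cycle always sum to $2g$, so $\delta\le2g/\ell$. They can be made equal by changing each share by at most $2g$. All other quantities in (1) then remain at least $1/8-2g\ge2g/\ell$.

*An exact trajectory.* For $\xi\in[1/8,3/8]$, take the following messages on both copies, and arbitrary messages on $bb'$. The last column lists the resulting offers.

| $(i,k)$ | $\alpha_{i\setminus k}$ | $m_{i\to k}$ |
|---|---|---|
| $(u_j,v_j)$ | $\xi-s_{j-1}+2\rho$ | $1-\xi$ |
| $(v_j,u_j)$ | $1-\xi-s_{j-1}+2\rho$ | $\xi$ |
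| $(u_j,v_{j+1})$ | $\xi-\rho$ | $1-\xi-s_j+\rho$ |
| $(v_{j+1},u_j)$ | $1-\xi+\rho$ | $\xi-s_j-\rho$ |
| $(u_0,b)$ | $\xi-\rho$ | $3/4-\xi+\rho$ |
| $(b,u_0)$ | $3/4-\xi+2\rho$ | $\xi-2\rho$ |

All entries lie in $(0,1)$. The offer from $b'$ to $b$ is at most $1/4$, so it does not affect the target of any listed message.

We have $s_{j-1}=s_j+4\rho$ for $1\le j<\ell$, and $s_{\ell-1}=5\rho$. Reading targets off the table, every listed message sent by some $u_j$ has target $\alpha+\rho$. Every other listed message has target $\alpha-\rho$. So one round replaces $\xi$ by $\xi+\kappa\rho$.

Start at $\xi=1/8$. The table remains valid for all $t\le1/(4\kappa\rho)$, and
$$\frac1{4\kappa\rho}\ge\frac{\ell^2}{4g}=\frac{\ell}{2\delta}.$$
Throughout this time $\gamma_b^t\ge3/8$. So $M$ is not induced, and $\gamma_b^t-\gamma_b^\infty\ge1/8$.

For part (b), take $\ell=\lfloor\min\{(n-2)/4,\ 1/(32\delta)\}\rfloor$ and $g=\ell\delta/2$, and add isolated agents to reach $n$.

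### Slow balancing

We use the slowest Fourier mode of a cycle, as in the analysis of edge balancing in [3]. Let $\ell\ge6$, and take a $2\ell$-cycle with $w(u_jv_j)=1$ and $w(u_jv_{j+1})=3/4$. By (12) with $\gamma\equiv1/2$, its gap is at least $1/8$.

Put $c_j=\cos(2\pi j/\ell)$ and $\omega=\sqrt{\cos(2\pi/\ell)}$. For $0\le\eta\le1/16$, take
$$\alpha_{u_j\setminus v_{j+1}}=\tfrac12+\eta\omega c_j,\qquad \alpha_{v_j\setminus u_{j-1}}=\tfrac12-\eta\omega c_j,$$
$$\alpha_{u_j\setminus v_j}=\tfrac14+\eta c_{j+1},\qquad \alpha_{v_j\setminus u_j}=\tfrac14-\eta c_{j-1}.$$

The two messages on a matching edge sum to less than its weight, and those on any other edge sum to more. Since $c_{j-1}+c_{j+1}=2\omega^2c_j$, the target is the same state with $\eta$ replaced by $\omega\eta$. So each round multiplies $\eta$ by $1-\kappa+\kappa\omega\in[\omega,1)$. Starting from $\eta_0=1/16$,
$$\gamma^t_{u_0}-\gamma^\infty_{u_0}=\eta_t\omega^2\ge\tfrac1{32}\omega^t\ge\tfrac1{32}e^{-Ct/\ell^2}.$$
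For $\varepsilon\le1/64$, this exceeds $\varepsilon$ for all $t\le c\ell^2\log(1/\varepsilon)$.

For part (a), take the disjoint union of the two networks with $\ell=\lfloor(n-2)/6\rfloor$, and add isolated agents. The union has gap $g$ and $\nu=3$, and both lower bounds apply to it. ∎

## 7. Remarks

**Uniqueness of the optimal matching cannot be dropped.** On $K_{2,3}$ with unit weights, $\alpha\equiv1/2$ is a fixed point. All five agents earn $1/2$ there, so the earnings are not an allocation on any matching. This example also shows that Theorem 1(b) in the arXiv version of [1], which concerns non-unique optima, needs an additional hypothesis. We have not used that statement.

**What remains open.** The term $n^2\nu$ arises because Section 5 treats the levels of tight cycles one at a time. Removing it would give the convergence time $\Theta(n^2/g+n^2\log(1/\varepsilon))$ for all parameter values.
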